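\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bp}{\mathbb P}
\newcommand{\calh}{\mathcal H}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Critical exponents of perfect graphs and cycles]
{Critical exponents of two-sided Hadamard powers for perfect graphs,
multipartite graphs, and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical exponent of a graph is the threshold above which entrywise
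powers preserve the positive semidefinite matrices that vanish at its
non-edges. Guillot, Khare, and Rajaratnam (2016) computed it for chordal
graphs, obtained partial answers for cycles and bipartite graphs, and asked
about perfect graphs. In this paper we show that on every graph of chromatic
number $\chi\geq2$, the powers $|x|^\alpha$ and $\sign(x)|x|^\alpha$ are
Loewner positive, monotone, convex, and super-additive for all
$\alpha\geq2\chi-2$. The bound is optimal for every $\chi$. Consequently, the
largest critical exponent of $|x|^\alpha$ over perfect graphs with clique
number $\omega$ is $2\omega-2$, which is twice the largest value over chordal
graphs. We then classify the powers $|x|^\alpha$ having each of the four
properties on every complete multipartite graph, and the powers
$\sign(x)|x|^\alpha$ having them on all bipartite graphs. Finally, we settle
the remaining case for cycles. The critical exponent of $|x|^\alpha$ on an
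even cycle of length $n$ is $\log2/\log(2\cos(\pi/n))$, a transcendental
number if $n\geq6$.
\end{abstract}
\maketitle

\section{Introduction and main results}

A function $f$ of a real variable acts on a matrix $A=(a_{ij})$ by
$f[A]:=(f(a_{ij}))$. Deciding when this operation preserves positive
semidefiniteness is a classical problem in analysis. It also arises in
statistics, where entrywise powers are used to suppress small entries of a
correlation matrix. Such matrices often have both negative entries and a known
pattern of zeros. It is therefore natural to ask how the pattern affects the
set of powers that may be used.

For $\alpha\geq0$ and $x\neq0$, write $\phi_\alpha(x):=|x|^\alpha$ and
$\psi_\alpha(x):=\sign(x)|x|^\alpha$. Set
$\phi_\alpha(0)=\psi_\alpha(0):=0$, and let $f_\alpha$ be the common
restriction of these functions to $[0,\infty)$. FitzGerald and Horn \cite{FH}
proved that a non-integer power $f_\alpha$ preserves positivity in dimension
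$n$ exactly when $\alpha\geq n-2$. Work of Bhatia and Elsner \cite{BE}, Hiai
\cite{Hiai}, and Guillot, Khare, and Rajaratnam \cite{GKR15} shows that the
two-sided powers $\phi_\alpha,\psi_\alpha$ have the same \emph{critical
exponent} $n-2$.

Patterns of zeros were brought into this problem in \cite{GKR16}. For a
chordal graph $G$, all three critical exponents were found there to equal
$r(G)-2$, where $r(G)$ is the largest order of a subgraph that is complete or
lacks just one edge. Outside the chordal case the results for two-sided powers
were partial. On a cycle of length at least $5$, the critical exponent of
$\phi_\alpha$ was located between $1$ and $2$. On a connected bipartite graph
with at least three vertices, that of $\psi_\alpha$ was located between $1$
and $3$. The authors asked how critical exponents relate to combinatorial
invariants, and whether they can be found for larger families such as perfect
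graphs.

For matrices with nonnegative entries, Bouthat and Guillot \cite{BG} have
recently shown that critical exponents need not be integers. They bound the
critical exponent by the treewidth in general and by $2$ for triangle-free
graphs, and they give examples in which it exceeds $r(G)-2$ by nearly $1$.
Treewidth, however, is unbounded already on perfect graphs with clique number
$3$. Our aim is to obtain an optimal bound for perfect graphs, and to close
the gaps left for cycles and for the class of bipartite graphs.

We first fix notation. Graphs are finite and simple, and
$\N:=\{1,2,\dots\}$. The chromatic and clique numbers of $G$ are $\chi(G)$ and
$\omega(G)$; they agree if $G$ is perfect. Given $I\subset\R$, let $\bp_G(I)$
consist of the positive semidefinite matrices indexed by the vertices of $G$,
with entries in $I$, such that $a_{ij}=0$ for all distinct nonadjacent $i,j$.
Put $\bp_G:=\bp_G(\R)$. The Loewner order is written $A\geq B$, and the
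entrywise product $A\circ B$. As in \cite{Hiai,GKR15}, we say that on
$\bp_G(I)$ a function $f$ is
\begin{itemize}
\item \emph{positive} if $f[A]\geq0$;
\item \emph{monotone} if $f[A]\geq f[B]$ whenever $A\geq B$;
\item \emph{convex} if
$f[\lambda A+(1-\lambda)B]\leq\lambda f[A]+(1-\lambda)f[B]$ whenever $A\geq B$
and $\lambda\in[0,1]$;
\item \emph{super-additive} if $f[A+B]\geq f[A]+f[B]$.
\end{itemize}
In each case $A$ and $B$ range over $\bp_G(I)$.

\begin{definition}
Label these properties by $J=pos,mono,conv,super$, and put $d_J:=0,1,2,2$
respectively. Define
\begin{align*}
\calh_J(G)&:=\{\alpha>0: f_\alpha\text{ has property $J$ on }
\bp_G([0,\infty))\},\\
\calh^\phi_J(G)&:=\{\alpha>0:\phi_\alpha\text{ has property $J$ on }\bp_G\},\\
\calh^\psi_J(G)&:=\{\alpha>0:\psi_\alpha\text{ has property $J$ on }\bp_G\}.
\end{align*}
Let $CE(G):=\inf\{\alpha>0:[\alpha,\infty)\subset\calh_{pos}(G)\}$, and define
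$CE^\phi(G)$ and $CE^\psi(G)$ likewise. Intervals appearing in formulas for
these sets are understood to be intersected with $(0,\infty)$.

A complete multipartite graph has \emph{type} $(s,t)$ if it has $s$ parts of
size one and $t$ larger parts, where $s+t\geq2$. We also set
\[
e_J(s,t):=s+t-2+\max(t,d_J),\qquad
\gamma_n:=\frac{\log2}{\log(2\cos(\pi/n))}\quad(n\geq4).
\]
\end{definition}

\begin{theorem}[Main result]\label{Tmain}
If $G$ has at least one edge, then for each of the four properties $J$,
\[
[2\chi(G)-2,\infty)\subset\calh_J(G)\cap\calh^\phi_J(G)\cap\calh^\psi_J(G).
\]
Moreover, the sets of two-sided powers for complete multipartite graphs, for
the class of bipartite graphs, and for cycles are those in Table~\ref{Ttable}.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & $J$ & $\calh_J^\phi(G)$ & $\calh_J^\psi(G)$\\ \hline\hline
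Complete multipartite & all & $2\N\cup[e_J(s,t),\infty)$ &
$(2\N-1)\cup[e_J(s,t),\infty)$\\
of type $(s,t)$ & & & provided $s\geq1$\\
& & Theorem \ref{Tmulti} & Theorem \ref{Tmulti}\\ \hline
Intersection over & all & $[2,\infty)$ & $\{1\}\cup[2,\infty)$\\
all bipartite graphs & & \cite{GKR16}, Theorem \ref{Tbip} &
Theorem \ref{Tbip}\\ \hline
$C_n$, $n\geq4$ even & $pos$ & $[\gamma_n,\infty)$ & $[1,\infty)$\\
& & Theorem \ref{Tcycle} & \cite{GKR16}\\ \hline
$C_n$, $n\geq3$ odd & $pos$ & $[1,\infty)$ & $[1,\infty)$\\
& & Theorem \ref{Tcycle} & \cite{GKR16}\\ \hline
\end{tabular}
\vspace*{2ex}
\caption{Two-sided Hadamard powers with Loewner properties on $\bp_G$}
\label{Ttable}
\end{table}

The table contains some earlier results: complete graphs ($t=0$), positivity
in the chordal case $t=1$, and positivity for $C_4$. The new contributions are
the following.
\begin{itemize}
\item We bound all of the critical exponents by $2\chi(G)-2$, and show that
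this bound is optimal.
\item We treat complete multipartite graphs with $t\geq2$. For these graphs
the four properties share one threshold, unlike the thresholds $n-2,n-1,n,n$
of $K_n$.
\item We lower the bound for $\psi_\alpha$ on bipartite graphs from $3$ to its
optimal value $2$.
\item We complete the classification of powers preserving positivity on
cycles. This yields graphs whose critical exponent $CE^\phi$ is
transcendental.
\end{itemize}

Complete multipartite graphs are perfect, and a graph of type $(\omega-t,t)$
has $CE^\phi=\omega+t-2$ by the table. Together with the lower bound coming
from a largest clique, Theorem~\ref{Tmain} therefore gives the following
result.

\begin{corollary}\label{Cperfect}
If $G$ is perfect with clique number $\omega\geq2$, then $CE(G)$,
$CE^\phi(G)$, and $CE^\psi(G)$ lie in $[\omega-2,2\omega-2]$. Every integer in
this interval equals $CE^\phi(G)$ for some such graph, and every integer in
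$[\omega-2,2\omega-3]$ equals $CE^\psi(G)$ for some such graph.
\end{corollary}

Since $r(G)\leq\omega(G)+1$, the chordal formula $r(G)-2$ can miss both
two-sided critical exponents by an arbitrarily large amount. Note that our
sharpness assertions concern two-sided powers. For matrices with nonnegative
entries we prove the upper bound only.

\subsection*{Organization of the paper}
Section~\ref{Scolor} proves the upper bound, by splitting a Hadamard product
of sparse matrices into positive semidefinite pieces of small support.
Sections~\ref{Smulti}, \ref{Sbip}, and~\ref{Scycle} establish the rows of
Table~\ref{Ttable} in order. Section~\ref{Send} discusses other entrywise
functions and imperfect graphs.

\section{Bounding critical exponents by the chromatic number}\label{Scolor}

We start from the classification for complete graphs. It combines results of
FitzGerald and Horn, Bhatia and Elsner, Hiai, and Guillot, Khare, and
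Rajaratnam, and appears in this form as the main theorem of \cite{GKR15}.

\begin{theorem}[\cite{FH,BE,Hiai,GKR15}]\label{Tcomplete}
Let $n\geq2$ and $L:=[n-2+d_J,\infty)$. Then
\[
\calh_J(K_n)=\N\cup L,\qquad \calh^\phi_J(K_n)=2\N\cup L,\qquad
\calh^\psi_J(K_n)=(2\N-1)\cup L.
\]
\end{theorem}

We will also use that $\phi_0$ and $\psi_0$ are positive on $\bp_{K_2}$, as is
immediate. The main result of this section extends the sufficiency of the
half-line $L$ to arbitrary graphs. We state it for a mild generalization of
proper colorings.

\begin{definition}
An \emph{$(s,k)$-partition} of $G$ is a partition of its vertices into a set
$S$ of size $s\geq0$ and classes $W_1,\dots,W_m$, with weights $k_i\in\{1,2\}$
of sum $k$. A class of weight $1$ must be independent, and a class of weight
$2$ must induce a triangle-free graph.
\end{definition}

\begin{theorem}\label{Tupper}
Suppose $G$ has an $(s,k)$-partition with $s+k\geq2$. Then for each $J$,
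\[
[e_J(s,k),\infty)\subset\calh_J(G)\cap\calh^\phi_J(G)\cap\calh^\psi_J(G).
\]
\end{theorem}

A proper coloring with $\chi\geq2$ colors is a $(0,\chi)$-partition, and
$e_J(0,\chi)=2\chi-2$. Thus Theorem~\ref{Tupper} contains the first assertion
of Theorem~\ref{Tmain}. A single class of weight $2$ recovers the bound of
\cite{BG} for triangle-free graphs.

Following \cite{BCPT}, a matrix has \emph{factor width at most $w$} if it is a
sum of positive semidefinite matrices, each with at most $w$ nonzero rows. To
prove Theorem~\ref{Tupper} we need two preliminary results. The first extends
such a decomposition from a principal submatrix to the whole matrix.

\begin{lemma}\label{Lextend}
Let $M\geq0$, and suppose its principal submatrix on an index set $W$ has
factor width at most $w$. Then $M$ is a sum of positive semidefinite matrices,
each having at most $w$ nonzero rows with index in $W$.
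\end{lemma}

\begin{proof}
List $W$ first and write $M=\begin{pmatrix}P&Q\\Q^T&R\end{pmatrix}$. Let
$P=\sum_lP_l$ be the given decomposition, and let $P^+$ be the Moore--Penrose
inverse of $P$. Since $M\geq0$, we have $PP^+Q=Q$ and $R-Q^TP^+Q\geq0$. With
$T:=\begin{pmatrix}I&P^+Q\end{pmatrix}$, it follows that
\[
M=\sum_lT^TP_lT+\begin{pmatrix}0&0\\0&R-Q^TP^+Q\end{pmatrix}.
\]
All summands are positive semidefinite, and the principal submatrix of
$T^TP_lT$ on $W$ is $P_l$. The lemma follows because a zero diagonal entry of
a positive semidefinite matrix forces its row to vanish.
\end{proof}

\begin{proposition}\label{Pwidth}
Suppose $G$ has an $(s,k)$-partition. Then every Hadamard product of at least
$k$ matrices in $\bp_G$ has factor width at most $s+k$.
\end{proposition}

\begin{proof}
If $k=0$, then $G$ has only $s$ vertices and the assertion is trivial (the
empty product being the matrix of ones). Otherwise, we first claim that a
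product of $k_i$ matrices in $\bp_G$, restricted to $W_i$, has factor width at
most $k_i$.

If $k_i=1$, the restriction is diagonal. Suppose $k_i=2$, and let
$M=(m_{pq})$ be the restriction of $A\circ B$ to $W_i$. After discarding zero
rows of $M$ and applying diagonal congruences, we may assume that
$a_{pp}=b_{pp}=1$ on $W_i$. Write $A$ as a Gram matrix. The neighbors in $W_i$
of a vertex $p\in W_i$ are pairwise nonadjacent, so their vectors are
orthonormal. Bessel's inequality gives
$\sum_{q\in W_i\setminus\{p\}}a_{pq}^2\leq1$, and the same holds for $B$.
Hence $\sum_{q\neq p}|m_{pq}|\leq1$ by the Cauchy--Schwarz inequality. Writing
$\mathbf e_p$ for the standard basis vectors and
$v_{pq}:=\mathbf e_p+\sign(m_{pq})\mathbf e_q$, we obtain
\[
M=\sum_{p<q}|m_{pq}|\,v_{pq}v_{pq}^T
+\sum_p\Bigl(1-\sum_{q\neq p}|m_{pq}|\Bigr)\mathbf e_p\mathbf e_p^T,
\]
which proves the claim.

Now assign disjoint groups of $k_1,\dots,k_m$ factors to the classes
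$W_1,\dots,W_m$. By the claim and Lemma~\ref{Lextend}, the product of the
$i$th group is a sum of positive semidefinite matrices with at most $k_i$
nonzero rows in $W_i$. Substitute these sums into the full product and expand.
Each resulting term is positive semidefinite by the Schur product theorem. It
has at most $k_i$ nonzero rows in $W_i$ for every $i$, and so at most $s+k$
nonzero rows altogether.
\end{proof}

We can now prove the upper bound. The device of splitting off an integer
Hadamard power is also used in \cite{GKR16} and \cite[Lemma 2.1]{BG}, and the
integral formulas below follow \cite{FH,GKR15}.

\begin{proof}[Proof of Theorem \ref{Tupper}]
It suffices to treat $f=\phi_\alpha$ and $f=\psi_\alpha$, where
$\alpha\geq e_J(s,k)$. Write $d:=d_J$, and note that $\alpha\geq d$. We claim
that
\begin{equation}\label{Ekey}
B_1\circ\cdots\circ B_d\circ g[C]\geq0\qquad
\text{for all }B_1,\dots,B_d,C\in\bp_G,\quad
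g\in\{\phi_{\alpha-d},\psi_{\alpha-d}\}.
\end{equation}
Indeed, let $l:=\max(k,d)-d$. Then $g(x)=x^lh(x)$, where $h$ is $\phi_\beta$
or $\psi_\beta$ and
\[
\beta=\alpha-\max(k,d)\geq s+k-2.
\]
By Proposition~\ref{Pwidth}, $B_1\circ\cdots\circ B_d\circ C^{\circ l}$ is a
sum of matrices $M_j\geq0$, each supported on at most $s+k$ indices. The
principal submatrix of $h[C]$ on those indices is positive semidefinite, by
Theorem~\ref{Tcomplete} and the observation following it. Hence
$M_j\circ h[C]\geq0$, and summing over $j$ proves \eqref{Ekey}.

For $J=pos$, this is the desired conclusion. For the other properties, note
that $f^{(d-1)}$ is locally absolutely continuous, and that away from $0$ the
derivative $f^{(d)}$ is a positive multiple of $\phi_{\alpha-d}$ or
$\psi_{\alpha-d}$. We take $f^{(d)}(0):=0$.\medskip

\noindent\textbf{Case 1: $J=mono$.}
If $A\geq B$ in $\bp_G$, then $A-B\in\bp_G$. By \eqref{Ekey},
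\[
f[A]-f[B]=\int_0^1(A-B)\circ f'[B+\lambda(A-B)]\,d\lambda\geq0.
\]

\noindent\textbf{Case 2: $J=conv$.}
For $A\geq B$ in $\bp_G$, the function $F(\lambda):=f[B+\lambda(A-B)]$ has an
absolutely continuous derivative on $[0,1]$. Almost everywhere,
\[
F''(\lambda)=(A-B)\circ(A-B)\circ f''[B+\lambda(A-B)]\geq0.
\]
Thus $\lambda\mapsto v^TF(\lambda)v$ is convex for every vector $v$, as
required.\medskip

\noindent\textbf{Case 3: $J=super$.}
Since $f(0)=0$, for all $A,B\in\bp_G$ we have
\[
f[A+B]-f[A]-f[B]=\int_0^1\!\!\int_0^1A\circ B\circ f''[\lambda A+\mu B]
\,d\lambda\,d\mu\geq0.\qedhere
\]
\end{proof}

\section{Characterizing entrywise powers for complete multipartite graphs}
\label{Smulti}

We next show that Theorem~\ref{Tupper} is optimal for every admissible pair
$(s,k)$.

\begin{theorem}\label{Tmulti}
Let $G$ be complete multipartite of type $(s,t)$. Then for each $J$,
\[
\calh^\phi_J(G)=2\N\cup[e_J(s,t),\infty).
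\]
If $s\geq1$, then also $\calh^\psi_J(G)=(2\N-1)\cup[e_J(s,t),\infty)$.
\end{theorem}

The following lemma reduces the necessity part to positivity.

\begin{lemma}\label{Lreduce}
Suppose $G$ has an edge, $\alpha>0$, and $f\in\{\phi_\alpha,\psi_\alpha\}$ has
property $J$ on $\bp_G$. Then $f$ has property $J$ on $\bp_H$ for every
subgraph $H$ of $G$, and $f$ is positive on $\bp_G$.
\end{lemma}

\begin{proof}
The first assertion follows by padding with zeros. If $f$ is monotone, the
second follows by taking $B=0$. If $f$ is convex or super-additive, then
Theorem~\ref{Tcomplete} for $H=K_2$ shows that $\alpha\geq2$ or $f=\psi_1$.
The function $\psi_1$ is positive. For $\alpha\geq2$, take $B=0$ and
$\lambda=1/2$ in the convex case, and $B=A$ in the super-additive case. Both
choices give $(2^\alpha-2)f[A]\geq0$.
\end{proof}

The counterexamples of \cite{FH,GKR15} use a Taylor expansion at the matrix of
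ones and a test vector that annihilates its first terms. We apply this
technique to two nearly orthogonal clusters of vectors at once. Any pair of
vectors from different clusters can then be made exactly orthogonal by giving
them the same parameter.

\begin{proposition}\label{Plower}
Let $G$ be complete multipartite of type $(s,t)$ with $t\geq1$, and let
$0<\alpha<s+2t-2$. Suppose that either $f=\phi_\alpha$ with $\alpha\notin2\N$,
or $s\geq1$ and $f=\psi_\alpha$ with $\alpha\notin2\N-1$. Then $f[A]\not\geq0$
for some $A\in\bp_G$ of rank $2$.
\end{proposition}

\begin{proof}
Choose finite sets $Y\subset X\subset\R$ with $|Y|=t$ and $|X|=s+t$. For
$\epsilon>0$ define
\[
u_x:=(1,\epsilon x)\quad(x\in X),\qquad v_y:=(-\epsilon y,1)\quad(y\in Y).
\]
Index the large parts of $G$ by $Y$, and place the orthogonal vectors
$u_y,v_y$ at two vertices of the part $y$. Place the vectors $u_x$ with
$x\in X\setminus Y$ at the singleton parts, and the zero vector at all other
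vertices. The Gram matrix $A_\epsilon$ then lies in $\bp_G$ and has rank $2$.
Its entries are given by
\[
\langle u_x,u_{x'}\rangle=1+\epsilon^2xx',\qquad
\langle v_y,v_{y'}\rangle=1+\epsilon^2yy',\qquad
\langle u_x,v_y\rangle=\epsilon(x-y).
\]
Let $b$ and $c$ be the test vectors supported on the vertices carrying the
$u_x$ and the $v_y$ respectively, with coordinates
\[
b_x:=\prod_{x'\in X\setminus\{x\}}\frac1{x-x'},\qquad
c_y:=\prod_{y'\in Y\setminus\{y\}}\frac1{y-y'}.
\]
These are the coefficients of divided differences, so $\sum_xb_xx^j=0$ for
$0\leq j\leq s+t-2$. Hence as $\epsilon\to0^+$,
\[
b^Tf[A_\epsilon]b=\sum_{j\geq0}\binom\alpha j\epsilon^{2j}
\Bigl(\sum_xb_xx^j\Bigr)^2=O(\epsilon^{2(s+t-1)}).
\]
In the same way, $c^Tf[A_\epsilon]c=O(\epsilon^{2(t-1)})$. On the other hand,
\[
b^Tf[A_\epsilon]c=\epsilon^\alpha D,\qquad
D:=\sum_{x\in X}\sum_{y\in Y}b_xc_yf(x-y).
\]
If $f[A_\epsilon]\geq0$ for all small $\epsilon$, the Cauchy--Schwarz
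inequality yields $\epsilon^{2\alpha}D^2=O(\epsilon^{2(s+2t-2)})$, and
therefore $D=0$. It remains to choose $X,Y$ with $D\neq0$. Observe that $f$ is
real analytic away from $0$, but by hypothesis not at $0$.\medskip

\noindent\textbf{Case 1: $s\geq1$.}
Fix $Y\subset X'$ with $|X'|=s+t-1$, and let $X=X'\cup\{z\}$ for $z\notin X'$.
Put $g(x):=\sum_yc_yf(x-y)$, and let $P$ be the Lagrange interpolation
polynomial of $g$ on $X'$. As $D$ is the divided difference of $g$ on $X$,
\[
g(z)-P(z)=D\prod_{x\in X'}(z-x).
\]
If $D$ vanished for all $z$, then $g=P$ on $\R$. This is impossible, since
exactly one summand of $g$ fails to be analytic at a given point of
$Y$.\medskip

\noindent\textbf{Case 2: $s=0$ and $f=\phi_\alpha$.}
Here $t\geq2$. Take $X=Y=\{0,z\}\cup\{j\in\N:2\leq j\leq t-1\}$ with
$0<|z|<1$. Each of the functions $zb_x$ extends analytically to $z=0$, and the
extensions of $zb_0$ and $zb_z$ do not vanish there. Moreover,
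\[
z^2D=2(zb_0)(zb_z)|z|^\alpha+E(z),
\]
where $E$ collects the other pairs of nodes and is analytic at $0$. If $D$
vanished for all $z$, then $|z|^\alpha$ would be analytic at $0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmulti}]
The parts of $G$ form an $(s,t)$-partition, so Theorem~\ref{Tupper} provides
the half-line. The integers of the appropriate parity are admissible by
Theorem~\ref{Tcomplete}.

For the converse, suppose first that $t\leq d_J$. Then $e_J(s,t)$ is the
threshold for the subgraph $K_{s+t}$, and the result follows from
Lemma~\ref{Lreduce} and Theorem~\ref{Tcomplete}. If $t>d_J$, then
$e_J(s,t)=s+2t-2$, and it follows from Lemma~\ref{Lreduce} and
Proposition~\ref{Plower}.
\end{proof}

\begin{remark}\label{Rpsi}
A graph of type $(0,t)$ contains one of type $(1,t-1)$, so it satisfies
$2t-3\leq CE^\psi(G)\leq2t-2$. The hypothesis $s\geq1$ in
Theorem~\ref{Tmulti} cannot be dropped. As the next section shows, for type
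$(0,2)$ the exponent $CE^\psi$ depends on the sizes of the parts.
\end{remark}

\section{Characterizing entrywise powers for bipartite graphs}\label{Sbip}

It was shown in \cite{GKR16} that $[2,\infty)\subset\calh^\phi_{pos}(G)$ and
$\{1\}\cup[3,\infty)\subset\calh^\psi_{pos}(G)$ for bipartite $G$. The first
inclusion is an equality for $C_4$. For the second, $C_4$ gives no
obstruction above $1$, since $CE^\psi(C_4)=1$. We now find the exact answer
for the class of bipartite graphs.

\begin{theorem}\label{Tbip}
For each $J$,
\[
\bigcap_{G\text{ bipartite}}\calh^\phi_J(G)=[2,\infty),\qquad
\bigcap_{G\text{ bipartite}}\calh^\psi_J(G)=\{1\}\cup[2,\infty).
\]
Moreover, $CE^\psi(K_{N,N})\to2$ as $N\to\infty$.
\end{theorem}

\begin{proof}
The listed powers are admissible by Theorem~\ref{Tupper}, the case of $\psi_1$
being trivial. Theorem~\ref{Tmulti} for type $(0,2)$ excludes $\phi_\alpha$
with $\alpha<2$, and for type $(1,1)$ it excludes $\psi_\alpha$ with
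$\alpha<1$. By Lemma~\ref{Lreduce}, it now suffices to show that for each
$\alpha\in(1,2)$, the function $\psi_\alpha$ is not positive on
$\bp_{K_{N,N}}$ for some $N$.

Let $q$ be prime and $N:=q^2+q+1$. Let $B$ be the incidence matrix of the
projective plane of order $q$, and $E$ the $N\times N$ matrix of ones. Then
$BB^T=qI+E$ and $BE=EB=(q+1)E$. Set
\[
\delta:=\frac{q+1}N<\frac1q,\qquad X:=\frac{B-\delta E}{\sqrt q},\qquad
A:=\begin{pmatrix}I&X\\X^T&I\end{pmatrix}.
\]
A direct computation gives $XX^T=I-E/N\leq I$, whence $A\in\bp_{K_{N,N}}$.
Every row of $\psi_\alpha[X]$ has the sum
\[
\sigma_q:=q^{-\alpha/2}\bigl((q+1)(1-\delta)^\alpha-q^2\delta^\alpha\bigr).
\]
Since $\alpha>1$, we have $\sigma_q=(1+o(1))q^{1-\alpha/2}$ as $q\to\infty$,
and this tends to infinity because $\alpha<2$. The quadratic form of
$\psi_\alpha[A]$, at the vector equal to $1$ on one part and $-1$ on the
other, is $2N(1-\sigma_q)$. It is negative for large $q$.
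\end{proof}

\section{Characterizing entrywise powers for cycles}\label{Scycle}

We begin with what is known about cycles.

\begin{theorem}[{Guillot, Khare, and Rajaratnam,
\cite[Proposition 4.3]{GKR16}}]\label{Toldcycle}
For all $n\geq3$, we have
$\calh_{pos}(C_n)=\calh^\psi_{pos}(C_n)=[1,\infty)$ and
$[2,\infty)\subset\calh^\phi_{pos}(C_n)\subset[1,\infty)$. Furthermore,
$\calh^\phi_{pos}(C_4)=[2,\infty)$.
\end{theorem}

The next theorem determines the remaining sets.

\begin{theorem}\label{Tcycle}
If $n\geq3$ is odd, then $\calh^\phi_{pos}(C_n)=[1,\infty)$. If $n\geq4$ is
even, then $\calh^\phi_{pos}(C_n)=[\gamma_n,\infty)$.
\end{theorem}

Its proof requires a sharp quantitative form of the super-additivity of $x^p$
on $[0,\infty)$.

\begin{lemma}\label{Lscalar}
If $1<p\leq3/2$ and $u,v>0$, then
\[
u+v-(u^p+v^p)^{1/p}\geq(2-2^{1/p})\,\frac{2uv}{u+v}.
\]
\end{lemma}

\begin{proof}
By symmetry and homogeneity we may take $u=1+\sqrt z$ and $v=1-\sqrt z$ with
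$0\leq z<1$. The function $h(z):=(u^p+v^p)^{1/p}$ is continuous on $[0,1]$,
with $h(0)=2^{1/p}$ and $h(1)=2$. The assertion reads
$h(z)\leq(1-z)h(0)+zh(1)$, so it is enough to prove that $h$ is convex.

Put $q:=p-1$ and $z=\tanh^2\tau$ with $\tau>0$. Then
\[
h(z)=\frac{(2\cosh p\tau)^{1/p}}{\cosh\tau},\qquad
h'(z)=2^{1/p-1}\,\frac{\sinh q\tau\,\coth\tau}{(\cosh p\tau)^{q/p}}>0,
\]
and
\[
\frac d{d\tau}\log h'(z)
=\frac{q\cosh\tau}{\sinh q\tau\,\cosh p\tau}-\frac1{\sinh\tau\,\cosh\tau}.
\]
This is nonnegative exactly when
$q\sinh\tau\cosh^2\tau\geq\sinh q\tau\cosh p\tau$, that is, when
\[
q(\sinh3\tau+\sinh\tau)\geq2\bigl(\sinh((1+2q)\tau)-\sinh\tau\bigr).
\]
Comparing Taylor coefficients, it suffices to check that
$q(3^j+1)\geq2((1+2q)^j-1)$ for odd $j\geq1$ and $0\leq q\leq1/2$. The right
side is convex in $q$, and both sides vanish at $q=0$. We may thus assume
$q=1/2$, where the inequality becomes $3^j+1\geq4(2^j-1)$. It is an equality
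for $j=1,3$, and it holds for $j\geq5$ because $(3/2)^j>4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcycle}]
Indices are taken modulo $n$. When proving that a power preserves positivity,
we may assume by continuity and diagonal scaling that $A\in\bp_{C_n}$ is
positive definite, with unit diagonal and $c_i:=|a_{i,i+1}|\in(0,1)$. Let $C$
be the adjacency matrix of the cycle with weights $c_i$, so that
$\phi_\alpha[A]=I+C^{\circ\alpha}$. Conjugation by diagonal matrices with
entries $\pm1$ changes the signs of the edges arbitrarily, subject to keeping
their product. We write $\rho(\cdot)$ for the spectral radius.\medskip

\noindent\textbf{Case 1: $n$ is odd.}
Now $A$ is conjugate to $I+C$ or to $I-C$. In the second case $\rho(C)<1$ by
the Perron--Frobenius theorem. In both cases, therefore,
$I+C\in\bp_{C_n}([0,\infty))$. As $\phi_\alpha[A]=f_\alpha[I+C]$, we obtain
$\calh^\phi_{pos}(C_n)=\calh_{pos}(C_n)$, which is $[1,\infty)$ by
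Theorem~\ref{Toldcycle}.\medskip

\noindent\textbf{Case 2: $n$ is even and $\alpha<\gamma_n$.}
Let $C^-$ be obtained from $C$ by negating the weight of the edge $\{n,1\}$.
Take all $c_i$ equal to $c:=1/(2\cos(\pi/n))$. The eigenvalues of $I-C^-$ are
$1-2c\cos((2j+1)\pi/n)\geq0$ for $0\leq j<n$, so $I-C^-\in\bp_{C_n}$. However,
$(1,-1,\dots,1,-1)^T$ is an eigenvector of $\phi_\alpha[I-C^-]$ with
eigenvalue $1-2c^\alpha<0$.\medskip

\noindent\textbf{Case 3: $n$ is even and $\alpha\geq\gamma_n$.}
Since $\gamma_4=2$, Theorem~\ref{Toldcycle} lets us assume $n\geq6$. Write
$p:=\gamma_n$. Then $1<p\leq\log4/\log3<3/2$, and
\[
\kappa:=2-2^{1/p}=2-2\cos\frac\pi n=4\sin^2\frac\pi{2n}.
\]
We will show that $\rho(C^{\circ p})<1$. This suffices, because
$\rho(C^{\circ\alpha})$ is nonincreasing in $\alpha$. The matrix $A$ is
conjugate to $I-C$ or to $I-C^-$. In the first case
$\rho(C^{\circ p})\leq\rho(C)<1$. Suppose then that $I-C^-$ is positive
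definite, and assume for a contradiction that $\rho(C^{\circ p})\geq1$.

Let $z$ be a Perron eigenvector of $C^{\circ p}$, with positive coordinates.
Define
\[
y_i:=z_i^{1/p},\qquad u_i:=c_iy_iy_{i+1},\qquad R:=\sum_{i=1}^nu_i^{-1}.
\]
Multiplying the $i$th eigenvalue equation by $z_i$ gives
$u_{i-1}^p+u_i^p=\rho(C^{\circ p})z_i^2\geq y_i^{2p}$. By
Lemma~\ref{Lscalar} and then the Cauchy--Schwarz inequality,
\begin{equation}\label{Ediag}
\sum_iy_i^2\leq2\sum_iu_i-2\kappa\sum_i\frac1{u_{i-1}^{-1}+u_i^{-1}}
\leq2\sum_iu_i-\frac{\kappa n^2}R.
\end{equation}

We next choose phases for a test vector. For $0\leq\lambda\leq\min_iu_i$, put
$\theta_i:=2\arcsin(\lambda/u_i)\in[0,\pi]$. The sum of these angles increases
continuously from $0$ to a value larger than $\pi$. Fix $\lambda$ such that
$\sum_i\theta_i=\pi$. Concavity of the sine gives
$\lambda R=\sum_i\sin(\theta_i/2)\leq n\sin(\pi/(2n))$. Hence
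\begin{equation}\label{Ephase}
2\sum_iu_i(1-\cos\theta_i)=4\lambda^2R\leq\frac{\kappa n^2}R.
\end{equation}
Define $\xi\in\mathbb C^n$ by
$\xi_i:=y_i\exp(\sqrt{-1}\,(\theta_1+\cdots+\theta_{i-1}))$ for
$1\leq i\leq n$. The arguments of $\xi_n$ and $\xi_1$ differ by
$\pi-\theta_n$, which compensates for the negated edge. Adding \eqref{Ediag}
and \eqref{Ephase}, we find that
\[
\xi^*(I-C^-)\xi=\sum_iy_i^2-2\sum_iu_i\cos\theta_i\leq0.
\]
This contradicts positive definiteness, and the proof is complete.
\end{proof}

All parts of Theorem~\ref{Tmain} are now proved. We record an arithmetic
consequence.

\begin{corollary}
For every even $n\geq6$, the number $CE^\phi(C_n)$ is transcendental.
\end{corollary}

\begin{proof}
The number $b:=2\cos(\pi/n)$ is an algebraic integer with only real
conjugates, and $b^{\gamma_n}=2$. By the Gelfond--Schneider theorem,
$\gamma_n$ is rational or transcendental. If it were rational, then $b^j=2^l$
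for some $j,l\in\N$. Every conjugate of $b$ would be $\pm b$, so $b^2$ would
be an integer. Since $3\leq b^2<4$, this gives $3^j=4^l$, which is absurd.
\end{proof}

\section{Concluding remarks}\label{Send}

Two questions are suggested by the preceding sections.
\begin{enumerate}
\item Does the upper bound extend to entrywise functions other than powers?
\item Can the chromatic number be replaced by the clique number in
Theorem~\ref{Tmain}?
\end{enumerate}
We answer the first, and the second for a further class of graphs.

\subsection{Other entrywise functions}
Every positivity preserver in a fixed dimension gives rise to one for sparse
matrices of arbitrary size.

\begin{proposition}
Let $k\geq2$, and suppose $h:\R\to\R$ is positive on $\bp_{K_k}$. Then
$x^kh(x)$ is positive on $\bp_G$ for every $k$-colorable graph $G$. The factor
$x^k$ cannot in general be replaced by $x^{k-1}$.
\end{proposition}

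\begin{proof}
If $A\in\bp_G$, then $A^{\circ k}$ has factor width at most $k$ by
Proposition~\ref{Pwidth}. Hence $A^{\circ k}\circ h[A]\geq0$, as in the proof
of \eqref{Ekey}. For the last assertion, choose
$h\in\{\phi_{k-3/2},\psi_{k-3/2}\}$ such that $x^{k-1}h(x)=\phi_{2k-5/2}(x)$.
Then $h$ is positive on $\bp_{K_k}$ by Theorem~\ref{Tcomplete}, whereas
$\phi_{2k-5/2}$ is not positive on a graph of type $(0,k)$ by
Theorem~\ref{Tmulti}.
\end{proof}

\subsection{Imperfect graphs}
Let $G$ be a join of triangle-free graphs, with at least one edge. Assigning
to each factor its clique number as weight produces a
$(0,\omega(G))$-partition. Theorem~\ref{Tupper} therefore bounds all of its
critical exponents by $2\omega(G)-2$, although $\chi(G)$ may be arbitrarily
large. We do not know whether the bound $2\omega(G)-2$ holds for every graph.
By Corollary~\ref{Cperfect}, no smaller function of the clique number can
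bound $CE^\phi$.

\end{document}
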